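\documentclass[12pt]{article}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newcommand{\F}{\mathbb F}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\tr}{\mathrm{tr}}

\begin{document}

\title{Strongly regular graphs with parameters $(81,30,9,12)$ and the second $pg(5,5,2)$, without a computer}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Crnkovi\'c, \v Svob and Tonchev classified by computer the strongly regular graphs with parameters $(81,30,9,12)$ that are invariant under certain groups of orders 360 and 972, and obtained a second partial geometry $pg(5,5,2)$. We prove their theorem by hand, with one necessary correction. In the case of order 972, their number twelve counts the graphs invariant under the Sylow 3-subgroup of such a group. Only nine are invariant under the whole group.
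\end{abstract}

\section{Introduction}

An $srg(v,k,\lambda,\mu)$ is a $k$-regular simple graph on $v$ vertices in which two distinct vertices have $\lambda$ or $\mu$ common neighbours, according as they are adjacent or not. The adjacency matrix $A$ of an $srg(81,30,9,12)$ satisfies
\begin{equation}\label{srg}
A^2=18I-3A+12J,
\end{equation}
and has spectrum $30^1,\,3^{50},\,(-6)^{30}$. Every regular graph with this spectrum has these parameters.

In a {\em partial geometry} $pg(s,t,\alpha)$, two points share at most one line, lines have $s+1$ points, points are on $t+1$ lines, and a point off a line is collinear with exactly $\alpha$ of its points \cite{Bose}. A 6-clique of an $srg(81,30,9,12)$ meets the Hoffman bound, so every other vertex has exactly two neighbours in it \cite{BVM}. Hence a partition of the edges into 6-cliques is a $pg(5,5,2)$.

The first such geometry is due to van Lint and Schrijver \cite{vLS}. Its point graph $\Gamma_1$ has vertex set
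\[
V=\{x\in\F_3^6:\textstyle\sum x_i=0\}/\langle(1,\dots,1)\rangle ,
\]
with $x\sim y$ when $x-y=e_i-e_j$ for some $i\ne j$. Its automorphism group is $G_1=V\rtimes(\langle-1\rangle\times S_6)$, of order 116640 \cite{CvL}. Equivalently, $x\sim y$ when $q(x-y)=-1$, where $q=\sum x_i^2$ is an elliptic quadratic form. A similitude of $q$ with multiplier $-1$ normalizes $A_6$ and interchanges its two classes of elements of order 3 \cite{Atlas}. We call it {\em the twist}.

By the results of Delsarte \cite{Del} and Hamada and Helleseth \cite{HH} on two-weight codes, exactly two $srg(81,30,9,12)$, up to isomorphism, admit a regular elementary abelian group. One is $\Gamma_1$. The other is denoted by $\Gamma_2$, and its automorphism group by $G_2$.

Crnkovi\'c, \v Svob and Tonchev \cite[Theorem 3.1]{CST} expanded orbit matrices by computer. They state that exactly three graphs are invariant under a subgroup of order 360 of $G_1$, that exactly twelve are invariant under a subgroup of order 972 of $G_2$, and that one of the twelve carries a new $pg(5,5,2)$. Kr\v cadinac \cite{Kr} found this geometry independently, and described it without a computer by replacing 27 lines of the old one. Ihringer \cite{Ih} found it again, together with millions of graphs, by a computer search using switching. We know of no earlier proof by hand of either classification.

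In this paper we prove all three statements by hand (Theorem~\ref{main}), but the second has to be corrected. With subgroups acting on the vertices as they do in $G_2$, it is false as printed: the number is nine, and the point graph of the new geometry is not among the nine. All twelve graphs, and no others, appear when invariance is required only under the Sylow 3-subgroup. We prove both counts.

For order 360, we find the neighbours of 36, 21 or 31 vertices by counting. In the first two cases, the eigenspace for $-6$ then determines the rest of the graph. For order 972, the problem reduces to choosing three sides or diagonals of a square. The graphs $\Gamma(\sigma)$ used there are the case $n=3$, $\varepsilon=0$ of a construction of Golubyatnikov \cite{Gol}, who also uses triples with many common neighbours to control isomorphisms. The lines in Section~\ref{geom} are Kr\v cadinac's, in other coordinates.

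\section{Invariant graphs $srg(81,30,9,12)$}

In this section, an {\em $H$-graph} is an $srg(81,30,9,12)$ preserved by the permutation group $H$. Relations are identified with their $(0,1)$-matrices.

\begin{lem}\label{rows}
Let $U$ be a union of orbits in an $H$-graph, and let $(B\ \ N)$ be the rows of $A$ indexed by $U$, where $B$ is the $U\times U$ block. Then
\begin{equation}\label{NN}
NN^T=(3I-B)(6I+B)+12J .
\end{equation}
The $(-6)$-eigenvectors vanishing on $U$ form an $H$-module $\mathcal E_0\subseteq\ker N$ of dimension $30-r$, where $r$ is the rank of $9I-3B+J$. The graph is determined by $B$, $N$ and $\mathcal E_0$.
\end{lem}

\begin{proof}
Equation (\ref{NN}) is a block of (\ref{srg}). The orthogonal projection onto the $(-6)$-eigenspace $\mathcal E$ is $(9I-3A+J)/27$, so $\mathcal E$ determines $A$. The columns of this projection indexed by $U$ depend only on $B$ and $N$. They span a space of dimension $r$, whose orthogonal complement in $\mathcal E$ is $\mathcal E_0$. Finally, restricting $Av=-6v$ to $U$ gives $Nv=0$ for $v\in\mathcal E_0$.
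\end{proof}

\subsection{Subgroups of order 360 of $G_1$}

The irreducible modules of $A_6$ are real, and are denoted by $1,5a,5b,8a,8b,9,10$, where $1+5a$ is the natural permutation module. Odd permutations interchange $8a$ and $8b$, and fix the others \cite{Atlas}.

\begin{lem}\label{actions}
A subgroup $H$ of order $360$ of $G_1$ is isomorphic to $A_6$. Up to relabelling, it acts in one of the following ways, all of which occur:
\begin{itemize}
\item[(a)] by conjugation on its $36$ dihedral subgroups of order $10$ and its $45$ involutions;
\item[(b)] naturally on $V_1=\{x\in\F_3^6:\sum x_i=1\}/\langle(1,\dots,1)\rangle$;
\item[(c)] linearly on $V$.
\end{itemize}
Exactly $324$ subgroups are of type (a).
\end{lem}

\begin{proof}
An element of order 5 is irreducible on $V$, so $H\cap V=0$. Thus $H$ is a complement to $V$ in $V\rtimes A_6$, and each class in $H^1(A_6,V)$ corresponds to 81 such complements. Generate $A_6$ by an element of order 5 and an involution, and take the unique fixed point of the former as the origin. The translation part of the involution lies in its 2-dimensional $(-1)$-eigenspace. Hence $|H^1(A_6,V)|\le9$.

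On $V_1$, the permutation $(123)$ has fixed points and $(123)(456)$ has none. Let $\alpha$ be the class of this action, and $\beta$ its image under the twist, for which the opposite holds. Then $\alpha,\beta$ are a basis. The class $0$ gives (c), and $\pm\alpha,\pm\beta$ give (b). In the four classes $\pm\alpha\pm\beta$, no element of order 3 has a fixed point. The dihedral subgroups of orders 10 and 8 do have fixed points, because their orders are prime to 3, and they are maximal among subgroups of order prime to 3. So they are vertex stabilizers, and we obtain (a).
\end{proof}

\begin{prop}\label{typea}
For $H$ of type (a) there are exactly two $H$-graphs up to isomorphism, $\Gamma_1$ and a graph $\Gamma_{14}$.
\end{prop}

\begin{proof}
{\em The orbits.} Let $\Delta$ and $\Theta$ be the orbits of sizes 36 and 45. Counting fixed points gives
\[
\R^\Delta=1+5a+5b+9+8a+8b,\qquad \R^\Theta=\R^\Delta+9 .
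\]
A member of $\Delta$ lies in one $A_5$ of each class, so $\Delta$ is a $6\times6$ grid, with rows labelled by the fixed letter. It shares an involution with 15 other members. Thus the nontrivial orbitals are $R$ (same row), $C$ (same column) and $S$, of valency 5, and two orbitals $W,W'$ of valency 10. Odd permutations interchange $W$ and $W'$, and automorphisms outside $S_6$ interchange $R$ and $C$. The eigenvalues are
\[
\begin{array}{c|rrrrc}
&1&5a&5b&9&8a,\ 8b\\\hline
R&5&5&-1&-1&-1\\
C&5&-1&5&-1&-1\\
S&5&-1&-1&-3&2\\
W,\ W'&10&-2&-2&2&(-1\pm3\sqrt5)/2
\end{array}
\]
Indeed, the columns $5a,5b$ come from the grid, since a stabilizer is transitive on the other five rows and on the other five columns. The relation $S$ is the Sylvester graph, with spectrum $5^1,2^{16},(-1)^{10},(-3)^9$ \cite[\S13.1]{BCN}. For the last row, use $W+W'=J-I-R-C-S$, and note that $W-W'$ vanishes outside $8a+8b$ and has $\tr (W-W')^2=16\cdot45$.

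Take the letters to be $\F_5\cup\{\infty\}$, and let $x\in\Delta$ be the group $\{u\mapsto\pm u+b\}$. Its orbits $O_1,\dots,O_7$ on $\Theta$ have sizes $5,5,5,5,5,10,10$ and representatives
\[
(14)(23),\ (12)(34),\ (13)(24),\ (\infty0)(14),\ (\infty0)(23),\ (\infty0)(12),\ (\infty0)(13).
\]
The two groups $A_5$ containing $x$ have involutions $O_1\cup O_2\cup O_3$ and $O_1\cup O_4\cup O_5$. The odd permutation $u\mapsto2u$ fixes $x$ and acts as $(O_2O_3)(O_4O_5)(O_6O_7)$.

\smallskip
{\em At most two graphs.} Apply Lemma~\ref{rows} with $U=\Delta$. Let $O$ be the set of neighbours of $x$ in $\Theta$, and let $k=|O|$. The orbit matrix has the eigenvalue $30-9k/5$, so $k=15$ or $20$. Suppose $O$ contains $m$ of $O_1,O_2,O_3$ and $n$ of $O_1,O_4,O_5$.

Let $f$ be the indicator function of the involutions fixing $\infty$, minus $1/3$. It lies in $5a$, and $\|f\|^2=10$. The function $Nf$ equals $5m-k/3$ on the row of $x$, is constant elsewhere, and has sum zero. If $\theta$ is the eigenvalue of $B$ on $5a$, then (\ref{NN}) gives
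\begin{equation}\label{theta}
(3-\theta)(6+\theta)=\|Nf\|^2/\|f\|^2=18(m-k/15)^2 .
\end{equation}
The same equation relates $n$ to the eigenvalue on $5b$.

If $k=20$, then $B$ has valency 10 and $\theta\in\{4,-2\}$. The left side of (\ref{theta}) is $-10$ or $20$, while the right side is $2(3m-4)^2$. So $k=15$, and $B$ has valency 15. The matrices $S+W$ and $S+W'$ have the eigenvalue $(3+3\sqrt5)/2>3$, which (\ref{NN}) forbids. Up to $\Aut(A_6)$, equations (\ref{NN}) and (\ref{theta}) leave the following possibilities.
\[
\begin{array}{c|c|c|c|c}
B&m&n&O&\text{eigenvalues of }NN^T\\\hline
R+C+S&1&1&O_1\cup O_6&180,0,0,8,18,18\\[2pt]
R+W\text{ or }R+W'&1&0\text{ or }2&
\begin{array}{c}O_2\cup O_4\cup O_5\\ O_2\cup O_6\\ O_2\cup O_7\end{array}&180,0,18,14,9,9
\end{array}
\]
Two $S$-related vertices have $\tr(SNN^T)/180$ common neighbours in $\Theta$. This number is 7 in the first case and 4 in the second.

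The element $g=(\infty0)(1243)$ centralizes $(14)(23)\in x$. Having order 4, it lies in no $A_5$, so $x^g$ is $S$-related to $x$. Conjugating the involutions by $g$ gives
\[
\bigl(|O_i^g\cap O_j|\bigr)=
\begin{pmatrix}
1&0&0&0&0&2&2\\
0&0&1&2&0&0&2\\
0&1&0&0&2&2&0\\
0&2&0&0&1&0&2\\
0&0&2&1&0&2&0\\
2&0&2&0&2&0&4\\
2&2&0&2&0&4&0
\end{pmatrix}.
\]
For the four candidates in the order listed, $|O^g\cap O|=5,6,0,4$. Hence $O=O_2\cup O_7$, and $B=R+W$ or $R+W'$. In both cases $9I-3B+J$ vanishes exactly on $1+5a$, so $r=30$ and $\mathcal E_0=0$. Each choice of $B$ therefore gives at most one graph, and one of these graphs is $\Gamma_1$.

\smallskip
{\em The second graph exists.} In the matrix $A$ of $\Gamma_1$, conjugate both diagonal blocks by an odd permutation and keep $N$. Call the resulting $(0,1)$-matrix $A'$. Passing from $A_6$ to $S_6$ lowers the rank from 6 to 5 on $\Delta$, and from 9 to 8 on $\Theta$, which is the set of flags of the generalized quadrangle of $Sp_4(2)\cong S_6$. So on either orbit, the $H$-invariant matrices negated by odd permutations are the multiples of the difference of the projections onto $8a$ and $8b$. Hence $A'=A$ outside the components $8a$ and $8b$.

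On the component $8a$, the matrix $A$ acts as a symmetric $2\times2$ matrix with first diagonal entry $\eta=(-3\pm3\sqrt5)/2$. Its eigenvalues must then be $3$ and $-6$, so its diagonal is $(\eta,-3-\eta)$. On $8b$ the diagonal is $(-3-\eta,\eta)$. Passing to $A'$ just interchanges the two diagonal entries in each matrix. Thus $A'$ is regular and cospectral with $A$, and defines the second graph $\Gamma_{14}$.

\smallskip
{\em The two graphs are not isomorphic.} Distinct vertices have distinct stabilizers, so the normalizer of $H$ in $S_{81}$ is $\Aut(A_6)$. If one of its elements maps either graph to itself or to the other, then it preserves $R$ and $N$, so it is inner. In particular, $H$ is self-normalizing in $G_1$, and its $116640/360=324$ conjugates are all the subgroups of type (a). An isomorphism $\Gamma_{14}\to\Gamma_1$ could therefore be adjusted to normalize $H$. It would then lie in $H$, which is absurd.
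\end{proof}

\begin{prop}\label{typeb}
For $H$ of type (b) there are exactly two $H$-graphs up to isomorphism, $\Gamma_1$ and a graph $\Gamma_{13}\not\cong\Gamma_{14}$.
\end{prop}

\begin{proof}
The orbits are the set $X$ of 6 {\em letters} $e_i$, the set $Y$ of 15 {\em duads} $-e_i-e_j$, and the set $F$ of 60 {\em flags} $e_j+e_k-e_i$. We view this flag as the partition $\pi_1=\{i\}$, $\pi_2=\{j,k\}$, $\pi_3$ of the letters. Its stabilizer has the orbits $\pi_1,\pi_2,\pi_3$ on $X$. On $Y$ it has the orbits $\pi_2\pi_2$, $\pi_1\pi_2$, $\pi_1\pi_3$, $\pi_3\pi_3$, $\pi_2\pi_3$, of sizes $1,2,3,3,6$.

\smallskip
{\em Letters.} If a flag is adjacent to $h$ letters, then a letter has $10h$ neighbours in $F$, and two letters have $2h(h-1)$ common neighbours there. A letter has $0,5,10$ or $15$ neighbours in $Y$, and two letters then have $0,1,6$ or $15$ common neighbours there. The values of the valency, $\lambda$ and $\mu$ leave two cases.
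\begin{itemize}
\item[(i)] $X$ is a clique, a duad is adjacent to its two letters, and a flag is adjacent to the letters of $\pi_2$.
\item[(ii)] $X$ is a coclique, there are no edges between $X$ and $Y$, and a flag is adjacent to the letters of $\pi_3$, or else to those of $\pi_1\cup\pi_2$.
\end{itemize}

{\em Duads.} Let $a,b\in\{0,1\}$ record whether meeting, respectively disjoint, duads are adjacent. The duads adjacent to a flag form a graph $\Phi$ on the letters. Suppose that it has $e$ edges, $p$ pairs of meeting edges and $d$ pairs of disjoint edges. Then a duad has $4e$ neighbours in $F$. Two duads have $p$ common neighbours in $F$ if they meet, and $4d/3$ otherwise.

In case (i), $28=8a+6b+4e$, so $b=0$. If $a=0$, then $e=7$, $p=11$ and $d=9$, contradicting $p+d=\binom e2$. So $a=1$, $e=5$ and $p=9-1-4=4$, which forces $\Phi=\pi_1\pi_2\cup\pi_3\pi_3$.

In case (ii), $30=8a+6b+4e$, so $b=1$. Since $Y$ is not a clique, $a=0$. Hence $e=6$ and $p=12-3=9$. This forces $\Phi=\pi_2\pi_3$, as the other unions of orbits with six edges have $p=6,12,12$.

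\smallskip
{\em Flags.} Apply Lemma~\ref{rows} with $U=X\cup Y$. By Young's rule,
\[
\R^X=1+5a,\quad \R^Y=1+5a+9,\quad \R^F=1+2\cdot5a+5b+8a+8b+2\cdot9+10 .
\]
The module $\mathcal E_0\subset\R^F$ is orthogonal to the constants, so it has no trivial constituent.

In case (i), $B$ has eigenvalues $3,-2$ on the two copies of $5a$ and $-2$ on $9$, and $9I-3B+J$ vanishes on the two trivial modules. So $r=14$ and $\dim\mathcal E_0=16$, whence $\mathcal E_0=8a+8b$.

In case (ii), the corresponding eigenvalues are $0,-3$ and $1$, and $9I-3B+J$ has rank 1 on the trivial modules. So $r=20$ and $\dim\mathcal E_0=10$. By (\ref{NN}), $N$ is injective on the two copies of $5a$ in $\R^F$. Hence $\mathcal E_0$ contains no $5a$, and must be the module $10$.

\smallskip
{\em The graphs.} We have shown that there are at most three $H$-graphs. The graphs $q(x-y)=-1$ and $q(x-y)=1$ on $V_1$ are copies of $\Gamma_1$. They realize (i), and (ii) with $\pi_3$. In the second copy, every vertex has 0 or 3 neighbours in the coclique $X$. Interchanging edges and non-edges between $X$ and $F$ is then a Godsil--McKay switching, which preserves the spectrum \cite{GM}. It gives the third graph $\Gamma_{13}$.

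In $\Gamma_1$, the common neighbours of an edge induce $2K_4+K_1$. So every vertex and every 5-clique lies in a 6-clique. The switching does not affect the closed neighbourhood of a duad, so every duad lies in a 6-clique of $\Gamma_{13}$. If a letter did, then before switching it would have no neighbour in a certain 5-clique of flags. It would then have at most one neighbour in a 6-clique, which is impossible. Thus the number of vertices of $\Gamma_{13}$ in no 6-clique is 6 or 66. For $\Gamma_1$ and $\Gamma_{14}$ this number belongs to $\{0,36,45,81\}$.
\end{proof}

\begin{prop}\label{typec}
For $H$ of type (c), every $H$-graph is isomorphic to $\Gamma_1$.
\end{prop}

\begin{proof}
The orbits are $\{0\}$, the set $\Omega$ of 30 ordered pairs $e_i-e_j$, the set $T$ of 20 triples $e_i+e_j+e_k$, and the set $\Omega'$ of 30 cyclically ordered partitions into three duads. The twist preserves $T$ and interchanges $\Omega$ and $\Omega'$. So we may assume that $0$ is adjacent to $\Omega$, and every vertex of $T\cup\Omega'$ then has 12 neighbours in $\Omega$. Negating the vertices of a single orbit commutes with $H$.

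The stabilizer of a triple has orbits of sizes $6,6,9,9$ on $\Omega$. So a triple is adjacent to the pairs that it does not separate. The stabilizer of a member of $\Omega'$ has orbits of sizes $6,12,12$ on $\Omega$, the last two being negatives of each other. After negating $\Omega'$ if necessary, the edges between $\Omega$ and $\Omega'$ are those of $\Gamma_1$.

The minimal symmetric $H$-invariant relations on $\Omega$ join $(i,j)$ to
\[
(j,i);\qquad (i,k);\qquad (k,j);\qquad (j,k)\text{ and }(k,i);\qquad (k,l),
\]
and have valencies $1,4,4,8,12$. The valency inside $\Omega$ is 9. If it arises as $1+8$, then $(1,2)$ and $(1,3)$ have $1,5,2,3$ common neighbours in $\{0\},\Omega,T,\Omega'$. The total 11 is impossible, so it arises as $1+4+4$, as in $\Gamma_1$.

By the twist, the same lists of sizes and valencies hold with $\Omega'$ in place of $\Omega$. A triple has 18 neighbours in $T\cup\Omega'$, and the relations on $T$ have valencies $1,9,9$. So the valency inside $T$ is $0$, $9$ or $18$, and that inside $\Omega'$ is correspondingly $6$, $12$ or $18$. Only 12 is a subsum of $1,4,4,8,12$. Thus a triple has nine neighbours in each of $T$ and $\Omega'$. After negating $T$ if necessary, the edges between $T$ and $\Omega'$ are those of $\Gamma_1$.

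For $y\in\Omega'$, the nonadjacent vertices $y$ and $-y$ have no common neighbour outside $\Omega'$, so they have twelve inside. A relation $4+8$ gives only eight, so the edges inside $\Omega'$ are forced. Finally, the two relations of valency 9 on $T$ differ by complementation of triples. So two triples sharing two letters have the same number of common neighbours for both choices, namely 9 as in $\Gamma_1$. They are therefore adjacent, and the graph is $\Gamma_1$.
\end{proof}

\subsection{Subgroups of order 972 of $G_2$}

Let $\omega$ be a primitive element of $\F_9$. Let $Q(u)=u^4$ be the norm form, and put $\langle u,w\rangle=Q(u+w)-Q(u)-Q(w)$. The {\em direction} of $\pm\omega^j$ is $j\in\Z_4$. Then $Q(\omega^j)=(-1)^j$, and the directions $j$ and $j+2$ are orthogonal. We regard $\Z_4$ as a square, with {\em sides} $01,12,23,03$ and {\em diagonals} $02,13$.

The vertices are now the elements $(u,c,t)\in\F_9\times\F_3\times\F_3$. Fixing $t$ gives a {\em layer}, and fixing $u$ and $t$ gives a {\em triad}, which lies {\em over} $u$. For a triple $\sigma=(\sigma_0,\sigma_1,\sigma_2)$ of sides or diagonals, the graph $\Gamma(\sigma)$ has two kinds of edges:
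\begin{itemize}
\item {\em cross edges}, joining vertices whose difference $(u,c,t)$ has $t\neq0$ and $ct=Q(u)$;
\item edges joining $(u,c,t)$ and $(u',c',t)$ when $u'-u$ is nonzero and has direction in $\sigma_t$.
\end{itemize}
Each layer is a $3\times3$ lattice graph whose vertices have been replaced by triads. Triads in different layers are joined by perfect matchings.

The maps
\[
(u,c,t)\mapsto\bigl(u+b+tw,\ c+e+\langle u,w\rangle+tQ(w),\ t\bigr)\qquad(b,w\in\F_9,\ e\in\F_3)
\]
form a group $P$ of order 243. Their linear parts preserve $ct-Q(u)$, so $P$ preserves every $\Gamma(\sigma)$. It is transitive on each layer. The stabilizer of a vertex fixes its triad pointwise and is transitive on every other triad of its layer. On each other layer it has three orbits of size 9, given by the value of $ct-Q(u)$ on the difference.

Let $L$ run through the 16 similitudes $u\mapsto\omega^iu$ and $u\mapsto\omega^iu^3$, and write $Q(Lu)=\nu Q(u)$. The maps
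\[
(u,c,t)\mapsto(Lu,\ \nu\epsilon c,\ \epsilon t+s)\qquad(\epsilon=\pm1,\ s\in\F_3)
\]
form a group $M$ of order 96, which normalizes $P$ and preserves the cross edges. It acts on the triples $\sigma$ by applying a symmetry of the square and permuting the three entries.

\begin{lem}\label{family}
Every $\Gamma(\sigma)$ is a $P$-graph. Every $P$-graph is isomorphic to a graph $\Gamma(\sigma)$ with the same edges inside the layers.
\end{lem}

\begin{proof}
In a $P$-graph, the valency of a vertex is $30=2i+6j+9l$, where $i\le1$ and $j\le4$ count the relations used inside its layer. Hence $i=0$ and $j=l=2$. So the layers are as in some $\Gamma(\sigma)$, and the edges from layer $t$ to layer $t+1$ are given by a single equation $c-Q(u)=k_t$ on differences. Adding a constant to $c$ in each layer, we may assume $k_0=k_1=0$.

The vertices $(0,0,0)$ and $(0,k,1)$ have four common neighbours in each of their own layers. In layer 2 they have one over each solution of $Q(u)=k+k_2$. The total is 9 if $k+k_2=0$, and 12 otherwise. They are adjacent when $k=0$, so $k_2=0$.

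Conversely, this count settles all pairs of vertices of $\Gamma(\sigma)$ in different layers. Two vertices of one triad have 12 common neighbours, all in their layer. Two vertices of one layer whose difference has direction $j$ have 3 or 6 common neighbours in it, according as $j\in\sigma_t$ or not. They have three more in each other layer, lying over a line of direction $j+2$.
\end{proof}

Call $\sigma$ {\em special} if it consists of three equal diagonals. The edges of $\Gamma(02,02,02)$ are the pairs on whose difference the elliptic form $ct-Q(u)-t^2$ equals $-1$. So the special triples give $\Gamma_1$.

\begin{lem}\label{iso}
If $\sigma$ and $\sigma'$ are not special, then every isomorphism $\Gamma(\sigma)\to\Gamma(\sigma')$ lies in $PM$. Moreover, $\Gamma(\sigma)\not\cong\Gamma_1$.
\end{lem}

\begin{proof}
We first show that the triads are the only sets $\{x,y,z\}$ with twelve common neighbours. In such a set, any two members are nonadjacent and have exactly these twelve common neighbours.

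Suppose that two members lie in one layer. Their common neighbours include a whole triad of that layer, so the third member lies in the layer too. Two vertices of a layer have common neighbours outside it exactly when their triads differ. So the set is a triad, or it meets three triads. The latter is impossible, because three pairwise nonadjacent vertices of the lattice graph have no common neighbour.

Otherwise we may take $x=(0,0,0)$, $y=(0,k,1)$ and $z=(u',c',2)$, with $k\ne0$. The four common neighbours of $x,y$ in layer 2 lie over $\{u:Q(u)=k\}$, and are adjacent to $z$. Summing these four values of $u$ gives $u'=0$, so $\sigma_2$ is the diagonal on which $Q=k$. Likewise $\sigma_0$ and $\sigma_1$ are the diagonals on which $Q=c'-k$ and $Q=-c'$. Three nonzero elements of $\F_3$ with sum zero are equal, so $\sigma$ is special, a contradiction.

Thus an isomorphism $\phi$ preserves triads. It then preserves the layers and the cross edges, which are recognized by the perfect matchings. Composing with $M$, assume that $\phi$ fixes each layer. It permutes the triads of layer $t$ by some permutation $\phi_t$ of $\F_9$. The triads over $u_0,u_1,u_2$ in layers $0,1,2$ contain a triangle exactly when
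\[
0=Q(u_1-u_0)+Q(u_2-u_1)+Q(u_0-u_2)=-Q(u_0+u_1+u_2).
\]
So $\sum u_t=0$ implies $\sum\phi_t(u_t)=0$. Hence $\phi_t(u)=Lu+b_t$, with $L$ linear over $\F_3$ and $\sum b_t=0$. By the last sentence of the proof of Lemma~\ref{family}, $L$ preserves orthogonality of directions, so it is a similitude. Composing with $PM$, we may assume that $\phi$ fixes every triad and one vertex. The cross edges form a connected graph made of matchings between triads, so $\phi=1$.

Finally, $G_1$ is primitive, whereas $\Aut\,\Gamma(\sigma)$ preserves the partition into layers.
\end{proof}

\begin{prop}\label{twelve}
Up to isomorphism there are exactly twelve $P$-graphs.
\end{prop}

\begin{proof}
By Lemmas \ref{family} and \ref{iso}, we must count unordered triples of sides and diagonals, with repetition, up to symmetries of the square. There are two with three diagonals, and two with two diagonals and a side. There are four with one diagonal: the two sides are equal, or opposite, or adjacent, and in the last case the diagonal does or does not contain their common corner. There are four with three sides: a repeated side together with an equal, opposite or adjacent side, or three distinct sides.
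\end{proof}

Representatives are listed in Table~\ref{tab}. The graph $\Gamma(01,01,01)$ is invariant under all translations and is not $\Gamma_1$, so it is $\Gamma_2$. By Lemma~\ref{iso}, $G_2=P\langle\tau\rangle\rtimes(\langle\rho\rangle\times\langle\iota\rangle)$, where $\tau,\rho,\iota$ send $(u,c,t)$ to
\[
(u,c,t+1),\qquad(\omega u^3,-c,t),\qquad(u,-c,-t),
\]
respectively. Here $\rho$ acts on the square by $j\mapsto1-j$, and $\rho^2$ sends $(u,c,t)$ to $(-u,c,t)$.

\begin{prop}\label{nine}
Let $H\le G_2$ have order $972$. Either $H$ contains all translations, or it is conjugate to one of
\[
H_1=P\langle\rho\rangle,\qquad H_2=P\langle\rho\iota\rangle,\qquad H_3=P\langle\rho^2,\iota\rangle .
\]
Up to isomorphism, exactly nine graphs are $H$-graphs for some such $H$.
\end{prop}

\begin{proof}
After conjugation, a Sylow 2-subgroup of $H$ is one of the three subgroups of order 4 of $\langle\rho\rangle\times\langle\iota\rangle$, all of which contain $\rho^2$. The Sylow 3-subgroup of $H$ has index 3 in $P\langle\tau\rangle$, so it contains the commutator subgroup. The commutators of $\tau$ with $P$ generate the group $V_0$ of the 27 translations preserving the layers. On $P\langle\tau\rangle/V_0\cong\langle\tau\rangle\times P/V_0\cong\F_3\times\F_3^2$, the element $\rho^2$ centralizes the first factor and inverts the second. So an invariant subgroup of index 3 is $P/V_0$ or contains $\tau$. This proves the first statement.

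If $H$ contains all translations, the only $H$-graphs are $\Gamma_1$ and $\Gamma_2$, by \cite{Del,HH}. By Lemma~\ref{family}, the $H_i$-graphs are, up to isomorphism, the $\Gamma(\sigma)$ with $\sigma$ fixed by $H_i$. The conditions are:
\[
H_1:\ \text{all }\sigma_t\in\{01,23\};\qquad
H_2:\ \sigma_0\in\{01,23\},\ \sigma_2=\rho\sigma_1;\qquad
H_3:\ \sigma_1=\sigma_2 .
\]
Thus $H_3$ gives the seven classes with a repeated entry, including $\Gamma_1$ and $\Gamma_2$. The group $H_1$ adds nothing, and $H_2$ adds the classes of $(01,02,13)$ and $(01,12,03)$.
\end{proof}

\section{The second partial geometry $pg(5,5,2)$}\label{geom}

For $j\in\Z_4$ and $t\in\F_3$, let $\mathcal L_{j,t}$ be the $P$-orbit of the 6-set
\[
\{(u,-Q(u),t):u\in\F_3\omega^j\}\ \cup\ \{(v,Q(v),t+1):v\in\F_3\omega^{j+2}\}.
\]
Since $Q(v-u)=Q(v)+Q(u)$ here, all nine pairs between the two halves are cross edges.

\begin{lem}\label{lines}
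The family $\mathcal L_{j,t}$ has $27$ members. They cover exactly once each cross edge between layers $t$ and $t+1$, each pair of direction $j$ in layer $t$, and each pair of direction $j+2$ in layer $t+1$.
\end{lem}

\begin{proof}
These three sets of pairs have sizes $243,81,81$, and $P$ is transitive on each. A member is determined by any of its cross edges $xy$, with $x$ in layer $t$. It consists of the neighbours of $y$ in layer $t$ over the line of direction $j$ through $x$, and the neighbours of $x$ in layer $t+1$ over the line of direction $j+2$ through $y$. So there are $243/9=27$ members, and each has three pairs in each of the two layers.
\end{proof}

We can now collect the results.

\begin{thm}\label{main}
The following statements hold for strongly regular graphs with parameters $(81,30,9,12)$, counted up to isomorphism.
\begin{enumerate}
\item Exactly three are invariant under a subgroup of order $360$ of $G_1$.
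\item Exactly twelve are invariant under the Sylow $3$-subgroup of a subgroup of order $972$ of $G_2$. Nine of them are invariant under a subgroup of order $972$ of $G_2$. The other three are not, but they are invariant under subgroups of order $972$ of $G_1$.
\item One of the twelve, $\Gamma(02,12,03)$, is the point graph of a $pg(5,5,2)$ that is not isomorphic to the van Lint--Schrijver geometry.
\end{enumerate}
\end{thm}

\begin{proof}
Part 1 follows from Lemma~\ref{actions} and Propositions \ref{typea}--\ref{typec}.

By Proposition~\ref{nine}, the Sylow 3-subgroup in part 2 is $P$ or contains all translations, and $P$ does occur. So Propositions \ref{twelve} and \ref{nine} give the numbers twelve and nine. The remaining triples are $(02,01,12)$, $(13,01,12)$ and $(02,12,03)$. Each is fixed by interchanging layers 1 and 2 and applying $j\mapsto2-j$ (for the first two) or $j\mapsto j+2$ (for the third). Together with $P$ and $\rho^2$, this gives a group of order 972. These maps also fix $(02,02,02)$, so the group lies in $G_1$.

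By Lemma~\ref{lines}, the family $\mathcal L_{0,0}\cup\mathcal L_{1,1}\cup\mathcal L_{0,2}$ partitions the edges of $\Gamma(02,12,03)$ into 6-cliques. It is therefore a $pg(5,5,2)$. By Lemma~\ref{iso}, its point graph is not isomorphic to $\Gamma_1$.
\end{proof}

\begin{table}[ht]
\centering
\begin{tabular}{|c|r|r|c|}
\hline
$\sigma$ & $|\Aut\,\Gamma(\sigma)|$ & 6-cliques & groups $H_i$\\
\hline
$(02,02,02)$ & 116640 & 162 & $H_3$\\
$(01,01,01)$ & 5832 & 0 & $H_1,H_2,H_3$\\
$(13,02,02)$ & 3888 & 54 & $H_3$\\
$(23,01,01)$ & 1944 & 108 & $H_1,H_2,H_3$\\
$(01,02,13)$ & 972 & 54 & $H_2$\\
$(01,12,03)$ & 972 & 108 & $H_2$\\
$(02,01,01)$ & 972 & 54 & $H_3$\\
$(12,01,01)$ & 972 & 54 & $H_3$\\
$(01,02,02)$ & 972 & 108 & $H_3$\\
$(02,01,12)$ & 972 & 81 & none\\
$(13,01,12)$ & 972 & 81 & none\\
$(02,12,03)$ & 972 & 108 & none\\
\hline
\end{tabular}
\caption{The twelve $P$-graphs}\label{tab}
\end{table}

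The numerical columns of Table~\ref{tab} are not needed for the proof, and are included for comparison with \cite{CST}. Apart from the first row, the group orders come from Lemma~\ref{iso}. A cross edge lies in a unique triangle of cross edges, so a 6-clique has three vertices in each of two layers, and belongs to some $\mathcal L_{j,t}$. The number of 6-cliques is therefore $27\sum_t|\sigma_t\cap(\sigma_{t+1}+2)|$. Both columns agree with the data for $\Gamma_1,\dots,\Gamma_{12}$ in \cite[Table 2]{CST}.

The numbers of graphs for $H_1$ and $H_2$, two and four, also agree with those reported there for the groups $H_3^2$ and $H_4^2$. The one discrepancy is that $H_3$ gives seven graphs, where twelve are reported for $H_5^2$. It can be detected within \cite{CST} itself. A graph with full automorphism group of order 972 is attributed there to both $H_4^2$ and $H_5^2$. These two groups would then be conjugate in $S_{81}$, and could not give different numbers of graphs.

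\end{document}
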